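\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PS}{{P\!\varSigma}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tc}{{\sf TC}}

\begin{document}

\title{Dehn functions of basis-conjugating automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the group of basis-conjugating automorphisms of a free group of rank $n$ has exponential Dehn function for $n\ge4$, and polynomially bounded Dehn function for $n\le3$. Thus, unlike the braid groups, the motion group of four or more unlinked circles is not automatic, and every stable motion planning algorithm for it uses motions of exponential length. We also determine for which $n$ this group, and its upper triangular subgroup, is CAT(0).
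\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

A motion planning algorithm for a mechanical system chooses a path between any two of its states. One would like the choice to be stable under small changes of the input, and one would like the paths to be short. Farber's topological complexity \cite{Fa} measures the first requirement, by counting the continuous rules that an algorithm needs. For an aspherical configuration space it is an invariant $\tc(G)$ of the fundamental group. It carries no information about the second requirement.

The two requirements can be studied together when the homotopy class of the desired motion is part of the input. An algorithm is then a \emph{combing} of $G$, that is, a choice of an edge path $\sigma_g$ from $1$ to $g$ in a Cayley graph for each $g\in G$. Call it \emph{stable} if the distance from $\sigma_g(t)$ to $\sigma_h(t)$ is bounded uniformly over all times $t$ and all adjacent vertices $g,h$. Automatic groups and CAT(0) groups have stable combings of linear length. The basic obstruction is the Dehn function $\delta_G(\ell)$, the number of relators needed to fill loops of length at most $\ell$. It is at most quadratic for the groups in both of these classes, see \cite{Ep,BH}.

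For motions of points in the plane the situation is as good as possible. Thurston showed that the braid groups are automatic \cite[Ch.~9]{Ep}, and those with few strands are known to be CAT(0) \cite{BM}. The automorphism group of the free group $F_n=\langle x_1,\dots,x_n\rangle$ lies at the other extreme. For $n\ge3$ it is not CAT(0) \cite{Ge1}, and its Dehn function is exponential \cite{BV1,HV,HM,BV2}.

Between the pure braid group $P_n$ and $\Aut(F_n)$ lies the group $\PS_n$ of automorphisms that take each $x_i$ to a conjugate. It is the group of pure motions of $n$ unknotted, unlinked circles in $\R^3$, see \cite{Go}. By the usual measures it resembles $P_n$. It has a presentation by commutators \cite{Mc}, is a duality group of dimension $n-1$ \cite{BMMM}, and has a regular language of normal forms \cite{GK}. Cohen and Pruidze \cite{CP} proved that $\tc(\PS_n)=2n-1$, and that the upper triangular subgroup $\PS_n^+$ has topological complexity $2n-2$, the same as $P_n$. To our knowledge, it has remained open whether these groups are automatic or CAT(0), and how fast their Dehn functions grow. Negative results on curvature are known for particular complexes attached to free products \cite{Cu,Ly}. We prove the following.

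\begin{theo}
Let $n\ge2$.
\begin{enumerate}
\item The Dehn function of $\PS_n$ is polynomially bounded for $n\le3$ and exponential for $n\ge4$.
\item The Dehn function of $\PS_n^+$ is polynomially bounded for all $n$. It is at most quadratic for $n\le4$ and at least cubic for $n\ge5$.
\item The group $\PS_n$ is CAT(0) if and only if $n=2$, and $\PS_n^+$ is CAT(0) if and only if $n\le4$.
\end{enumerate}
\end{theo}

In particular, $\PS_n$ is not automatic for $n\ge4$, and $\PS_n^+$ is not automatic for $n\ge5$. For $n\ge4$ every stable combing of $\PS_n$ has exponential length. The assertions about $\PS_n$ also hold for the full motion group, which contains it with finite index.

The known lower bounds for $\Aut(F_n)$ are built from transvections and detected through $\mathrm{GL}_3(\Z)$. The group $\PS_n$ contains no transvections and acts trivially on $H_1(F_n)$, so these bounds do not apply to it. We let three generators act on the plane by half-turns, attach a vector in the plane to each automorphism, and bound the area of a loop from below by the signed area that this vector sweeps out. Several earlier ideas are used. Bounding area by an area form goes back to Epstein and Thurston \cite[Ch.~10]{Ep}, and was developed cohomologically by Gersten \cite{Ge2}. Projection to the minimal subtree of a free factor is the tool of Handel and Mosher \cite{HM}. Our loops are modelled on those of Bridson and Vogtmann \cite{BV1,BV2}; see \cite{HH} for their use in handlebody groups. The exponential upper bound uses Stallings folds \cite{St}, and the CAT(0) obstruction is in the spirit of \cite{Ge1}.

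The paper is arranged as follows. Section~\ref{sec:groups} introduces the groups and gives the upper bounds. The signed area is constructed in Section~\ref{sec:area}, and is applied to Dehn functions in Section~\ref{sec:dehn}. Section~\ref{sec:cat} treats nonpositive curvature and records the cases left open.

\section{Basis-conjugating automorphism groups}\label{sec:groups}

Automorphisms are composed as functions. For $i\ne j$, let $\alpha_{i,j}$ send $x_i$ to $x_jx_ix_j^{-1}$ and fix the other generators. McCool \cite{Mc} proved that these elements generate $\PS_n$, with defining relators
\begin{equation}\label{eq:rels}
[\alpha_{i,j},\alpha_{k,l}],\qquad[\alpha_{i,j},\alpha_{k,j}],\qquad[\alpha_{i,j},\alpha_{i,k}\alpha_{j,k}],
\end{equation}
where different letters denote different indices. The subgroup $\PS_n^+$ is generated by the $\alpha_{i,j}$ with $i<j$. Killing $x_{m+1},\dots,x_n$ induces retractions $\PS_n\to\PS_m$ and $\PS_n^+\to\PS_m^+$. We write $\iota_g$ for conjugation by $g\in F_n$.

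Given a finite presentation of a group $G$, the \emph{area} of a closed path in the Cayley graph is the least number of $2$-cells in a van Kampen diagram for it. The largest area of a closed path of length at most $\ell$ is $\delta_G(\ell)$. Write $f\preceq g$ if $f(\ell)\le Cg(C\ell+C)+C\ell+C$ for some constant $C$, and $f\simeq g$ if $f\preceq g\preceq f$. Up to $\simeq$, the function $\delta_G$ does not depend on the presentation, and is unchanged on passing to a subgroup of finite index.

\begin{prop}\label{prop:exp}
For every $n$, one has $\delta_{\PS_n}\preceq2^\ell$.
\end{prop}

\begin{proof}
A \emph{lasso graph} $Y$ consists of a finite based tree, with edges oriented and labelled by the letters $x_1,\dots,x_n$, together with one loop labelled $x_i$ at some vertex $v_i$ for each $i$. Let $w_i$ be the word spelled by the geodesic in the tree from the base point to $v_i$. Let $\varphi_Y$ be the endomorphism $x_i\mapsto w_ix_iw_i^{-1}$ of $F_n$.

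A \emph{fold} identifies two edges that have the same label and a common initial vertex, or a common terminal vertex. Since the loops have distinct labels, the result is a lasso graph $Y'$ with one tree edge fewer. If both edges lie in the tree (a \emph{tree fold}), then $\varphi_{Y'}=\varphi_Y$. Otherwise a tree edge $e$ is identified with the loop at some $v_j$, which amounts to contracting $e$. Let $p$ be the word from the base point to the nearer end of $e$, and let $x_j^\epsilon$ be the letter read on continuing across $e$. Both $\varphi_Y$ and $\varphi_{Y'}$ send $x_j$ to $px_jp^{-1}$. Let $I$ be the set of $i\ne j$ for which the geodesic to $v_i$ crosses $e$. For $i\in I$, the word $w_i=px_j^\epsilon q$ becomes $pq$. Hence
\begin{equation}\label{eq:fold}
\varphi_Y=\varphi_{Y'}\prod_{i\in I}\alpha_{i,j}^\epsilon .
\end{equation}
Take a finite presentation whose generators are all products $\prod_{i\in I}\alpha_{i,j}^\epsilon$, and whose relators include all trivial words of length at most $4$. It suffices to bound the area of a trivial word $\gamma_1\cdots\gamma_\ell$ in the letters $\alpha_{i,j}^{\pm1}$.

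Define unreduced words $w_i^{(k)}$ as follows. The words $w_i^{(0)}$ are empty. If $\gamma_k=\alpha_{i,j}^\epsilon$, put
\[
w_i^{(k)}=w_j^{(k-1)}\,x_j^\epsilon\,\bigl(w_j^{(k-1)}\bigr)^{-1}\,w_i^{(k-1)},
\]
and leave the other words unchanged. Let $Y_k$ be the lasso graph whose tree is a wedge of $n$ arcs spelling these words. Then $\varphi_{Y_k}=\gamma_1\cdots\gamma_k$, and $Y=Y_\ell$ has $N\le n3^\ell$ tree edges.

We compare two sequences of folds starting at $Y$. For the first, observe that $Y_k$ folds to $Y_{k-1}$: fold the first part of the $i$th arc along the $j$th arc, fold the next edge onto the loop at $v_j$, and fold the third part back along the $j$th arc. Only the middle fold changes the automorphism, and it removes the factor $\gamma_k$. This gives a sequence of $N$ folds from $Y$ to the rose $Y_0$, along which the automorphism traces the given loop backwards, with pauses.

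In the second sequence, make a tree fold whenever one is available, make any other fold otherwise, and stop when no fold remains. This takes $M\le N$ steps, and we claim that the automorphism is the identity throughout. Indeed, if it is the identity and no tree fold is available, then each $w_i$ is reduced, and is therefore a power of $x_i$. So $I$ is empty in \eqref{eq:fold}.

Let $Y_{a,b}$ be the quotient of $Y$ by the first $a$ identifications of the first sequence and the first $b$ of the second. Increasing $a$ or $b$ by one either changes nothing or performs a single fold. The elements $\varphi_{Y_{a,b}}$ thus form an $N\times M$ grid in the Cayley graph, and each square of the grid is a closed path of length at most $4$. The side $b=0$ is the given loop. The sides $a=0$, $a=N$ and $b=M$ are constant, the last two because neither $Y_{N,0}$ nor $Y_{0,M}$ admits a fold. The area is therefore at most $N^2\le n^29^\ell$.
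\end{proof}

In rank three this bound can be improved. Read indices modulo $3$ and put $\beta_j=\alpha_{j+1,j}$. Since $\iota_{x_k}=\alpha_{i,k}\alpha_{j,k}$, the presentation \eqref{eq:rels} shows that $\PS_3/\Inn(F_3)$ is free on the images of the $\beta_j$. So $\PS_3=F_3\rtimes\Gamma$, where $\Gamma=\langle\beta_1,\beta_2,\beta_3\rangle$ is free.

A \emph{piece} is a reduced word involving at most two of $x_1,x_2,x_3$. A \emph{$j$-transition} in a reduced word is a subword of one of the forms
\[
x_{j-1}^{\pm1}\,x_j^{m}\,x_{j+1}^{\pm1},\qquad x_{j+1}^{\pm1}\,x_j^{-m}\,x_{j-1}^{\pm1},
\]
with arbitrary signs on the outer letters. The integer $m$, which may be zero, is its \emph{exponent}. A reduced word is \emph{$(j,k)$-legal} if all of its $j$-transitions have exponent $k$. Legality passes to subwords and inverses.

\begin{lem}\label{lem:legal}
Let $z$ be a piece, and let $\gamma\in\Gamma$ be a reduced word of length $p\ge1$ whose leftmost syllable is $\beta_j^k$. Then the reduced word $\gamma(z)$ is $(j,k)$-legal, and every piece that is a subword of $\gamma(z)$ has length at most $|z|+2p$.
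\end{lem}

\begin{proof}
A piece is $(j,0)$-legal for every $j$. So is a $(j',k')$-legal word with $j'\ne j$ and $k'\ne0$, because in such a word $x_j^{\pm1}$ is never adjacent to the letter whose index is neither $j$ nor $j'$. By induction on the number of syllables, it suffices to examine $\beta_j^k(w)$ for a $(j,0)$-legal word $w$.

The reduced form of $\beta_j^k(w)$ arises from $w$ by inserting $x_j^{\pm k}$ at each $j$-transition, and by changing the exponent of $x_j$ at each end by at most $|k|$. It is therefore $(j,k)$-legal. A piece occurring in it contains no $j$-transition, so deleting at most $|k|$ letters from each end of that piece leaves a subword of $w$.
\end{proof}

\begin{prop}\label{prop:three}
One has $\delta_{\PS_3}\preceq\ell^{11}$.
\end{prop}

\begin{proof}
Use the generators $x_i,\beta_j$ of $F_3\rtimes\Gamma$ and the relations $\beta_j^{-1}x_i\beta_j=\beta_j^{-1}(x_i)$. The Cayley graph projects to the Cayley tree of $\Gamma$. Suppose we have a family of closed paths, each lying over a subtree with at most $s$ edges. Suppose that they are written as concatenations of letters $\beta_j^{\pm1}$ and pieces of length at most $m$, with at most $P$ pieces in all. We show that $2P(m+2s)$ relators suffice to reduce this family to one with parameters
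\begin{equation}\label{eq:step}
(s',P',m')=(5s/6,\ 5P,\ m+2s+2).
\end{equation}

Consider one path $\lambda$ of the family, with $Q$ pieces, lying over a subtree that is not a point. The subtree has valence at most $6$. Let $e$ be the edge leading from a centroid into its largest branch. Each component of the complement of $e$ has at most $5s/6$ edges. After translating, $e$ runs from $1$ to $\beta_j$. A piece $z$ of $\lambda$ lying over $\gamma\in\Gamma$ contributes the reduced word $\gamma(z)$ to the $F_3$-coordinate. Call this word \emph{far} if $e$ separates $\gamma$ from $1$, and \emph{near} otherwise.

The product of these $Q$ words is trivial. Write it around a circle and join cancelling letters by disjoint chords. Since each word is reduced, no chord has both ends in one word, and the chords between two given words form a band of consecutive parallel chords. The bands are the edges of a simple outerplanar graph on $Q$ vertices, so there are at most $2Q$ of them. Call a band, or one of its chords, \emph{mixed} if it joins a near word to a far word.

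Let $y$ be the word spelled by a mixed band. By Lemma~\ref{lem:legal}, the far word is $(j,k)$-legal for some $k>0$. The near word is either a piece, or $(j',k')$-legal with $j'\ne j$ and $k'\ne0$, or $(j,k')$-legal with $k'<0$. In none of these cases can it contain a $j$-transition of exponent $k$. So $y$ contains no $j$-transition, and is a piece in $x_j$ and at most one other letter. Lemma~\ref{lem:legal} now gives $|y|\le m+2s$. The reduced word $\beta_j^{-1}(y)$ is again a piece, of length at most $|y|+2$.

Mark the points of the circle where $\lambda$ crosses $e$, and mark the midpoint of each mixed chord. The chords cut the disc into regions, on each of which the $F_3$-coordinate is constant. Along the boundary of a region, the type (near or far) changes exactly at the marked points. Their number is therefore even, and we join them in consecutive pairs by disjoint arcs in the region. These arcs form disjoint curves which cross each mixed chord once and cross no other chord. As each chord separates the disc, no curve is closed. So the curves join the crossings of $e$ in pairs, and each curve spells a concatenation of mixed bands.

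Insert a corridor of $\beta_j$-relators along each curve. This uses at most $2Q(m+2s)$ relators, and cuts $\lambda$ into closed paths lying over the two components of the complement of $e$. Each mixed band adds two pieces, $y^{\pm1}$ and $\beta_j^{-1}(y)^{\pm1}$. This proves \eqref{eq:step}.

Start with one closed path of length $\ell$, so that $s,P\le\ell$ and $m=1$. After $t=\lfloor\log_{6/5}\ell\rfloor+1$ steps every path lies over a single vertex, and so is freely trivial. Throughout the process $m=O(\ell)$. The total area is $O(5^t\ell^2)$, and $\log_{6/5}5<9$.
\end{proof}

The upper triangular groups are simpler to treat.

\begin{prop}\label{prop:plus}
For every $n$, one has $\delta_{\PS_n^+}\preceq\ell^n$.
\end{prop}

\begin{proof}
We argue by induction, starting from $\PS_2^+=\Z$. There is a splitting $\PS_n^+=K\rtimes H$. Here $K=\langle\alpha_{1,j}\rangle$ is a copy of $\langle x_2,\dots,x_n\rangle$, and $H\cong\PS_{n-1}^+$ is generated by the remaining $\alpha_{i,j}$ and acts on $K$ in the natural way. If $\psi=\psi'\alpha_{i,j}^{\pm1}$, then $|\psi(x_i)|\le|\psi'(x_i)|+2|\psi'(x_j)|$. By downward induction on $i$, a product of at most $\ell$ generators of $H$ takes $x_i$ to a word of length $O(\ell^{n-i})$.

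Given a trivial word of length $\ell$, move its $H$-letters to the right end, beginning with the rightmost and reducing freely in $K$ after each one. Every $K$-word that must be crossed has length $O(\ell^{n-1})$, so this costs $O(\ell^n)$ relators. What remains is a trivial word of length at most $\ell$ in $H$.
\end{proof}

\section{A signed area}\label{sec:area}

Let $W=\langle s_1,\dots,s_5\mid s_i^2\rangle$, regarded as a quotient of $F_5$, and let $\cO$ be the image of $\PS_5$ in $\Out(W)$. In this section we construct a map $v\colon\cO\to\Z^2$, and show that the signed area it sweeps out bounds the area of a loop from below.

Let $A=\langle s_3,s_4,s_5\rangle$ act on $\R^2$, with $s_3,s_4,s_5$ the half-turns about $(0,0)$, $(1,0)$, $(0,1)$ respectively. Every involution $r\in A$ acts as a half-turn about a point $c(r)\in\Z^2$. The elements of even length act by translations, which form the lattice $2\Z^2$.

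A \emph{frame} is a triple $r=(r_3,r_4,r_5)$ that generates $A$, with $r_k$ conjugate to $s_k$. For a frame, the vectors $c(r_4)-c(r_3)$ and $c(r_5)-c(r_3)$ form a basis of $\Z^2$. Let $\|\cdot\|_r$ be the norm whose unit ball is the hexagon with vertices $c(r_k)-c(r_l)$, $k\ne l$. Any two of these vertices have determinant $0$ or $\pm1$, so
\begin{equation}\label{eq:det}
|\det(y,z)|\le\|y\|_r\,\|z\|_r\qquad\text{for all }y,z\in\R^2.
\end{equation}
Conjugate frames define the same norm. A \emph{move} on a frame consists of choosing an index $j$ and replacing some of the entries $r_k$ by $r_jr_kr_j$.

For $\varphi\in\PS_5$, let $t_i\in W$ be the image of $\varphi(x_i)$. Let $T=T_\varphi$ be the tree whose vertices are the elements $g\in W$ and the cosets $g\langle t_i\rangle$, with an edge $(g,i)$ from $g$ to $g\langle t_i\rangle$. The group $W$ acts freely on the edges. Each involution fixes exactly one point, which is a vertex of valence two. Up to equivariant isomorphism, $T$ depends only on the class of $\varphi$ in $\cO$. Let $T_A$ be the smallest $A$-invariant subtree. It is the union of the $A$-translates of the convex hull of the fixed points of $s_3,s_4,s_5$.

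The quotient $T_A/A$ is a finite graph of groups with trivial edge groups and fundamental group $A$. Its underlying graph is a tree, since $A$ is generated by involutions. Three vertices carry a nontrivial group, one for each conjugacy class of involutions in $A$. These vertices are leaves, because their lifts have valence two in $T$, and by minimality there are no other leaves. Hence $T_A/A$ is a tripod.

Cutting $T_A$ at the fixed points of the involutions of $A$ divides it into lifts of this tripod, which we also call \emph{tripods}. The involutions fixing the three ends of a tripod form a frame. Since $A$ permutes the tripods transitively, all of these frames define one norm, which we denote by $\|\cdot\|_\varphi$.

For $k=1,2$, let $q_k$ be the point of $T_A$ nearest to the fixed point of $s_k$. A vertex fixed by an involution of $A$ has both of its edges in $T_A$ and is not fixed by $s_k$, so it is not $q_k$. Thus $q_k$ lies in a unique tripod. If $r$ is the frame of that tripod, put $p_k(\varphi)=c(r_3)$. Finally, define
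\[
v(\varphi)=p_1(\varphi)-p_2(\varphi).
\]
The vector $v(\varphi)$ and the norm $\|\cdot\|_\varphi$ depend only on the class of $\varphi$ in $\cO$.

\begin{lem}\label{lem:lip}
If $\varphi'=\varphi\,\alpha_{i,j}^{\pm1}$, then
\[
\|v(\varphi')-v(\varphi)\|_\varphi\le54\qquad\text{and}\qquad\|\cdot\|_\varphi\le54\,\|\cdot\|_{\varphi'}.
\]
\end{lem}

\begin{proof}
Write $T'$, $t'_k$, $q'_k$ for the objects attached to $\varphi'$. Then $t_i'=t_jt_it_j$, and $t_k'=t_k$ for $k\ne i$. Collapse all edges $(g,j)$ in $T$ and in $T'$. The resulting $W$-trees are isomorphic, by the map that sends the edge $(g,i)$ of $T'$ to the edge $(gt_j,i)$ of $T$ and matches the other edges by name. Call this tree $T_0$, and let $\pi\colon T\to T_0$ and $\pi'\colon T'\to T_0$ be the collapses. In $T_0$, edge stabilizers are trivial and vertex stabilizers have order two.

A collapse has connected fibres and takes segments onto segments. It follows that $\pi(T_A)$ and $\pi'(T'_A)$ both equal the smallest $A$-invariant subtree $S$ of $T_0$. It also follows that $\pi(q_k)$ and $\pi'(q_k')$ both equal the point $z$ of $S$ nearest to the fixed point of $s_k$. Indeed, the segment from any point lying between that fixed point and $q_k$ to any point of $T_A$ passes through $q_k$. So if two such points are identified by $\pi$, both are identified with $q_k$.

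Fix $k\in\{1,2\}$. Let $r$ and $r'$ be the frames of the tripods containing $q_k$ and $q_k'$, and let $D,D'\subset S$ be the images of these tripods. Both subtrees contain $z$ and map isomorphically onto $S/A$. Each has exactly three vertices with nontrivial stabilizer in $A$, and these stabilizers are given by $r$ and $r'$ respectively.

The projection $S\to S/A$ is a local isomorphism at vertices with trivial stabilizer. At a vertex fixed by an involution of $A$, each incident edge of $S/A$ has two lifts, and the involution exchanges them. We can therefore change $D$ into $D'$ by working outwards from $z$. At each of the three special vertices in turn, we apply its involution to some of the branches that lead away from $z$. This changes $r$ into $r'$ by at most three moves.

A move replaces some of the centres $c(r_l)$ by $2c(r_j)-c(r_l)$. So it at most triples the largest $\|\cdot\|_r$-distance from a centre to the original point $c(r_3)$. This distance is initially $1$, and hence
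\[
\|c(r'_l)-c(r_3)\|_r\le27\qquad(l=3,4,5).
\]
Taking $l=3$ gives $\|p_k(\varphi')-p_k(\varphi)\|_\varphi\le27$, which proves the first inequality. The vertices of the hexagon of $r'$ have $\|\cdot\|_r$-norm at most $54$, which proves the second.
\end{proof}

Let $H$ be a finitely presented group, and let $\rho\colon H\to\cO$ be a homomorphism. For a closed edge path $\lambda$ with vertices $h_0,\dots,h_N=h_0$, put $v_i=v(\rho(h_i))$ and
\[
I(\lambda)=\sum_{i=1}^N\det(v_{i-1},v_i).
\]
This is twice the signed area of the plane polygon with vertices $v_i$.

\begin{prop}\label{prop:area}
There is a constant $C$ such that $|I(\lambda)|\le C\Area(\lambda)$ for all $\lambda$.
\end{prop}

\begin{proof}
The contribution of an edge changes sign when the edge is reversed. So $I(\lambda)$ is the sum of the values of $I$ on the boundaries of the cells of a van Kampen diagram, and it suffices to bound $I$ on closed paths of bounded length. For such a path, Lemma~\ref{lem:lip} bounds every $\|v_i-v_0\|_{\rho(h_0)}$ by a constant independent of $h_0$. Since the path is closed, $I(\lambda)=\sum\det(v_{i-1}-v_0,v_i-v_0)$. Now apply \eqref{eq:det}.
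\end{proof}

It remains to evaluate $v$ on some explicit automorphisms. Let $F=\langle x_3,x_4,x_5\rangle$. An element $g\in F$ of even length acts on $\R^2$, through $A$, as translation by a vector $\tau(g)$.

\begin{lem}\label{lem:value}
Suppose that $\varphi(F)=F$, and that $\varphi(x_k)=g_kx_kg_k^{-1}$ for $k=1,2$, where $g_1,g_2\in F$ have even length. Then $v(\varphi)=\tau(g_2)-\tau(g_1)$.
\end{lem}

\begin{proof}
Here $t_3,t_4,t_5$ generate $A$. So $T_A$ consists of the edges $(g,l)$ with $g\in A$ and $l\ge3$, and the tripod centred at $g$ has frame $(gt_lg^{-1})_l$. Let $\bar g_k\in A$ be the image of $g_k$. The involution $s_k=\bar g_k^{-1}t_k\bar g_k$ fixes the vertex $\bar g_k^{-1}\langle t_k\rangle$, which is adjacent to $\bar g_k^{-1}\in T_A$. Thus $q_k=\bar g_k^{-1}$, and $p_k(\varphi)=c(t_3)-\tau(g_k)$.
\end{proof}

\section{Dehn functions}\label{sec:dehn}

We now apply Proposition~\ref{prop:area} to a family of commutators, and prove the main results.

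For $g\in F$, define $a_g,b_g\in\PS_5^+$ by
\[
a_g(x_1)=g^{-1}x_1g,\qquad b_g(x_2)=gx_2g^{-1},
\]
with all other generators fixed in each case. Every $a_g$ commutes with every $b_h$. If $\theta$ is a product of the $\alpha_{i,j}^{\pm1}$ with $i,j\ge3$, then $\theta a_g\theta^{-1}=a_{\theta(g)}$. Put $u=x_4x_3$, so that $\tau(u)=(2,0)$.

\begin{prop}\label{prop:loops}
Let $\theta$ be as above, let $H$ be finitely presented, and let $\rho\colon H\to\cO$ be a homomorphism. Suppose that the generators of $H$ include elements $a,b,t$ that map to the classes of $a_u,b_u,\theta$, and that $t^kat^{-k}$ commutes with $b$ for all $k$. Then there is $c>0$ such that, for all $k,m\ge1$, the word $\lambda_{k,m}=[t^ka^mt^{-k},b^m]$ of length $4k+4m$ satisfies
\[
\Area(\lambda_{k,m})\ge c\,m^2\,\bigl|\det\bigl(\tau(\theta^k(u)),\tau(u)\bigr)\bigr|.
\]
\end{prop}

\begin{proof}
Put $U=\theta^k(u)$, an element of even length. Each vertex of the path maps to the class of an automorphism $a_{U^i}b_{u^j}\theta^l$. The letters $t^{\pm1}$ change only $l$, and the pair $(i,j)$ goes once around the boundary of the square $[0,m]^2$. By Lemma~\ref{lem:value}, the value of $v$ at this vertex is $i\tau(U)+j\tau(u)$. So $v$ traces a parallelogram, and $|I(\lambda_{k,m})|=2m^2|\det(\tau(U),\tau(u))|$. The result follows from Proposition~\ref{prop:area}.
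\end{proof}

\begin{thm}\label{thm:main1}
The Dehn function of $\PS_n$ is polynomially bounded for $n\le3$, and $\delta_{\PS_n}\simeq2^\ell$ for $n\ge4$.
\end{thm}

\begin{proof}
The group $\PS_2$ is free, and the other upper bounds are Propositions~\ref{prop:exp} and~\ref{prop:three}.

For $i,j\ge3$, the automorphism $\alpha_{i,j}$ changes the action of $A$ on $\R^2$ by conjugation with an affine map. This map sends $c(s_i)$ to $2c(s_j)-c(s_i)$ and fixes the other two centres. Its linear part gives the effect of $\alpha_{i,j}$ on translation vectors. For $\theta=\alpha_{4,3}\alpha_{4,5}\alpha_{5,4}$ we obtain $\tau(\theta(g))=\Theta\,\tau(g)$, where
\[
\Theta=\begin{pmatrix}-1&0\\0&1\end{pmatrix}\begin{pmatrix}-1&0\\2&1\end{pmatrix}\begin{pmatrix}1&2\\0&-1\end{pmatrix}=\begin{pmatrix}1&2\\2&3\end{pmatrix}=\begin{pmatrix}0&1\\1&1\end{pmatrix}^{3}.
\]
Hence $|\det(\tau(\theta^k(u)),\tau(u))|=4f_{3k}$, where $f_{3k}$ is a Fibonacci number.

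Identify $\PS_4$ with the subgroup of $\PS_5$ generated by the $\alpha_{i,j}$ with $i,j\ge2$. It contains $\theta$ and $b_u$. For $g\in F$, it also contains $\hat a_g=\iota_ga_g$, which fixes $x_1$ and restricts to conjugation by $g$ on $\langle x_2,\dots,x_5\rangle$. The elements $\hat a_g$ and $a_g$ have the same class in $\cO$. Moreover $\theta^k\hat a_u\theta^{-k}=\hat a_{\theta^k(u)}$, and this commutes with $b_u$ because $b_u$ fixes $F$ pointwise.

For $n\ge4$, let $\rho$ be the composite $\PS_n\to\PS_4\to\cO$, where the first map is a retraction. Proposition~\ref{prop:loops} applies with $(a,b,t)=(\hat a_u,b_u,\theta)$. It shows that $\lambda_{k,1}$, which has length $4k+4$, has area at least $4cf_{3k}$.
\end{proof}

\begin{thm}\label{thm:main2}
For $n\ge5$, one has $\ell^3\preceq\delta_{\PS_n^+}\preceq\ell^n$.
\end{thm}

\begin{proof}
The upper bound is Proposition~\ref{prop:plus}. For the lower bound take $\theta=\alpha_{3,4}\alpha_{3,5}$. Then $\theta^k$ fixes $x_4$ and $x_5$, and conjugates $x_3$ by $(x_5x_4)^k$. So $\theta^k(x_3)$ acts as the half-turn about $(-2k,2k)$, and $\tau(\theta^k(u))=(2+4k,-4k)$. Apply Proposition~\ref{prop:loops} to $\PS_n^+\to\PS_5^+\to\cO$, with $(a,b,t)=(a_u,b_u,\theta)$. The word $\lambda_{k,k}$ has length $8k$ and area at least $8ck^3$.
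\end{proof}

\begin{cor}\label{cor:auto}
The groups $\PS_n$ for $n\ge4$, and $\PS_n^+$ for $n\ge5$, are neither automatic nor CAT(0). Given a stable combing of $\PS_n$ with $n\ge4$, let $L(\ell)$ be the greatest length of a path $\sigma_g$ with $|g|\le\ell$. Then $L$ grows at least exponentially.
\end{cor}

\begin{proof}
The first assertion holds because the Dehn functions are not quadratically bounded. For the second, join each vertex of a closed path of length $\ell$ based at $1$ to the identity by its combing path. The strip between two consecutive combing paths divides into at most $L(\ell)$ closed paths of bounded length. So $\delta_{\PS_n}(\ell)\le C\ell L(\ell)$.
\end{proof}

Since $v$ is defined on $\cO$, the lower bound applies to some quotients as well. Let $W_n$ be the free product of $n$ groups of order two.

\begin{cor}\label{cor:outer}
The Dehn function is at least exponential for $\PS_n/\Inn(F_n)$ and $\Out(W_n)$ when $n\ge5$, and fo $\Aut(W_n)$ when $n\ge4$.
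\end{cor}

\begin{proof}
The image of $\PS_n$ in $\Aut(W_n)$ is finitely presented and has finite index, see \cite{Gi}. For this image, the homomorphism $\rho$ in the proof of Theorem~\ref{thm:main1} is still defined, and that proof applies unchanged. For the outer groups, obtain $\rho$ by killing the generators of index greater than $5$, and use the images of $a_u$, $b_u$ and $\alpha_{4,3}\alpha_{4,5}\alpha_{5,4}$.
\end{proof}

Exponential Dehn functions for the palindromic automorphism groups, which are closely related to $\Out(W_n)$, have been announced in \cite{GoK}.

\section{Nonpositive curvature}\label{sec:cat}

A group is CAT(0) if it acts properly and cocompactly by isometries on a proper CAT(0) space. The group $\PS_2$ is free, hence CAT(0). In view of Corollary~\ref{cor:auto}, the two results below complete the proof of the theorem in the Introduction. The standard facts that we use may be found in \cite{BH}.

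\begin{thm}\label{thm:three}
The group $\PS_3$ is not CAT(0).
\end{thm}

\begin{proof}
Write $\iota_k=\iota_{x_k}$ and $E=\langle x_1,x_2\rangle$. We first show that the centralizer of $\{\alpha_{3,1},\alpha_{3,2}\}$ in $\PS_3$ is the free group $P=\langle\iota_1,\iota_2\rangle$. Clearly $P$ is contained in it. Write an element of $F_3$ in the normal form
\[
w=w_0\,x_3^{m_1}\,w_1\cdots x_3^{m_r}\,w_r,\qquad w_i\in E.
\]
If $r\ge1$ and $k\in\{1,2\}$, then $\alpha_{3,k}$ replaces $w_0$ by $w_0x_k$, replaces $w_r$ by $x_k^{-1}w_r$, and replaces every other $w_i$ by $x_k^{-1}w_ix_k$. In particular, the fixed subgroup of $\alpha_{3,k}$ is $E$. So an element $\varphi$ of the centralizer restricts to a basis-conjugating automorphism of $E$. Since $\PS_2=\Inn(F_2)$, we may multiply by an element of $P$ and assume that $\varphi$ fixes $E$ pointwise. Then $w=\varphi(x_3)$ satisfies $\alpha_{3,k}(w)=x_kwx_k^{-1}$ for $k=1,2$. Comparing normal forms shows that each $w_i$ commutes with both $x_1$ and $x_2$, and is therefore trivial. Hence $w=x_3$ and $\varphi=1$.

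Now suppose that $\PS_3$ acts properly and cocompactly on a proper CAT(0) space $X$. For large $R$, the set
\[
Y=\{z\in X: d(z,\alpha_{3,k}z)\le R\text{ for }k=1,2\}
\]
is nonempty, closed, convex and $P$-invariant. The action of $P$ on $Y$ is cocompact, by a standard argument (compare \cite{Ru}). Namely, let $K$ be a compact set whose translates cover $X$. If $gK$ meets $Y$, then properness leaves finitely many possibilities for the pair $(g^{-1}\alpha_{3,1}g,\ g^{-1}\alpha_{3,2}g)$. So $g$ lies in one of finitely many cosets of the centralizer $P$. It follows that, for $y\in Y$, the orbit map from the free group $P$ to $Y$ is a quasi-isometry. By the stability of quasi-geodesics, there is a constant $D$ such that, for all $N\in\Z$, the segment from $y$ to $\iota_1^N\iota_2\iota_1^{-N}y$ passes within distance $D$ of $\iota_1^Ny$.

By the flat torus theorem, $\langle\alpha_{2,1},\alpha_{3,1}\rangle\cong\Z^2$ acts by translations on a Euclidean plane in $X$. Denote the translation vectors of these two generators by $\xi_2$ and $\xi_3$. Then $\iota_1=\alpha_{2,1}\alpha_{3,1}$ translates by $\xi=\xi_2+\xi_3\ne0$.

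Let $B$ be the Busemann function of a ray in this plane with direction $\xi_3$. The group $P$ commutes with $\alpha_{3,1}$, and so fixes the endpoint of the ray. Hence $B(gz)=B(z)+\chi(g)$ for some homomorphism $\chi\colon P\to\R$. Evaluating on the plane gives $\chi(\iota_1)=-\langle\xi,\xi_3\rangle/|\xi_3|$. Since $B$ is convex and $1$-Lipschitz, the preceding paragraph yields
\[
N\chi(\iota_1)\le\max\{0,\chi(\iota_2)\}+D\qquad\text{for all }N\in\Z.
\]
Therefore $\langle\xi,\xi_3\rangle=0$. Exchanging the indices $2$ and $3$ gives $\langle\xi,\xi_2\rangle=0$. So $|\xi|^2=0$, a contradiction.
\end{proof}

\begin{prop}
For $n\le4$, the group $\PS_n^+$ is CAT(0). In particular, its Dehn function is at most quadratic.
\end{prop}

\begin{proof}
Cohen and Pruidze \cite[\S2]{CP} showed that $\PS_n^+\cong\Z\times\overline{\PS}{}_n^+$. The second factor is generated by the $\alpha_{i,j}$ with $i<j$ and $(i,j)\ne(n-1,n)$, subject to those relators \eqref{eq:rels} that involve only these generators. It is trivial for $n=2$ and free for $n=3$. For $n=4$ it is obtained from
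\[
\langle\alpha_{1,3},\alpha_{1,4}\rangle\times\langle\alpha_{2,3},\alpha_{2,4}\rangle\cong F_2\times F_2
\]
by adjoining the generator $\alpha_{1,2}$, which commutes with $\alpha_{1,3}\alpha_{2,3}$ and $\alpha_{1,4}\alpha_{2,4}$. These two elements generate the diagonal subgroup.

Let $Z$ be a wedge of two circles. The diagonal $\Delta\subset Z\times Z$ is locally convex. Gluing $\Delta\times S^1$ to $Z\times Z$ along $\Delta$ therefore gives a compact nonpositively curved space \cite[Ch.~II.11]{BH}. Its fundamental group is $\overline{\PS}{}_4^+$.
\end{proof}

\begin{remark}
We have not determined the exact degrees in the polynomial cases. The group $\PS_3$ contains $\Z^2$, so $\ell^2\preceq\delta_{\PS_3}\preceq\ell^{11}$. We do not know whether $\PS_3$ is automatic, or whether the degree of $\delta_{\PS_n^+}$ is unbounded as $n$ grows.
\end{remark}

\end{document}
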